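\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\begin{document}
\title[A short proof of non degeneracy]{A short proof of the non degeneracy of
blow-up solutions of non-quantized singular mean field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field equation, blow up, singular source, non degeneracy,
Pohozaev identity}

\begin{abstract}
We give a short proof of the theorems of Bartolucci-Yang-Zhang \cite{BYZ} on the
non degeneracy of bubbling solutions of singular mean field equations. It covers
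every combination of regular points and non-quantized sources, on closed surfaces
and on bounded domains, and needs only the classical leading order description of
the bubbles. Higher order expansions are replaced by an exact identity, which
provides test functions with prescribed values and gradients at the blow-up points.
The proof also removes the criticality assumption on negative sources.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the singular mean field equation
\begin{equation}\label{eq-M}
\Delta_g\nu+\rho\Big(\frac{he^\nu}{\int_Mhe^\nu}-1\Big)
=4\pi\sum_{i=1}^N\beta_i(\delta_{q_i}-1)\quad\text{in }M,
\end{equation}
on a closed Riemann surface $(M,g)$ of unit area, and with the Dirichlet problem
\begin{equation}\label{eq-D}
\Delta\nu+\rho\frac{he^\nu}{\int_\Omega he^\nu}
=4\pi\sum_{i=1}^N\beta_i\delta_{q_i}\quad\text{in }\Omega,
\qquad \nu=0\quad\text{on }\partial\Omega,
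\end{equation}
on a bounded $C^2$ domain $\Omega\subset\R^2$. Here $\rho>0$, $h$ is a positive
$C^5$ function on $M$ or $\overline\Omega$, the points $q_i$ are distinct and
$\beta_i>-1$. These problems arise in conformal geometry, in gauge field theory and
in the statistical mechanics of vortices; see \cite{BYZ} and the references there.
We treat them together, writing $M=\Omega$, with the Euclidean metric, in the second
case.

Let $G$ be the Green function of $-\Delta_g$, with zero mean for \eqref{eq-M} and
zero boundary values for \eqref{eq-D}, and let $G[f]=\int_MG(\cdot,z)f(z)$. Put
\[
{\rm w}=\nu+4\pi\sum_i\beta_iG(\cdot,q_i),\qquad
H=h\prod_ie^{-4\pi\beta_iG(\cdot,q_i)},\qquad
V=\frac{\rho He^{\rm w}}{\int_MHe^{\rm w}}.
\]
In both problems ${\rm w}-G[V]$ is constant, and the linearized equation is
\begin{equation}\label{lin}
\Delta_g\phi+V\Big(\phi-\frac1\rho\int_MV\phi\Big)=0.
\end{equation}
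The solution $\nu$ is \emph{non degenerate} if \eqref{lin} has no nonzero solution
in $\{\phi\in H^1(M):\int_M\phi=0\}$, respectively in $H^1_0(\Omega)$.

Let $\nu_k$ be solutions with bounded parameters $\rho_k$, and let
$u_k={\rm w}_k-\log\int_MHe^{{\rm w}_k}$. They form a \emph{bubbling sequence} with
blow-up set $\{p_1,\dots,p_m\}\subset M$ if, for each $j$, $u_k\to+\infty$ along
points tending to $p_j$, while $u_k$ is bounded above outside each neighborhood of
this set. Let $\alpha_j=\beta_i$ if $p_j=q_i$, and $\alpha_j=0$ if $p_j$ is a regular
point. We always assume that the singular blow-up points are \emph{non-quantized}:
\begin{equation}\label{nonq}
\alpha_j\notin\mathbb Z\quad\text{for }1\le j\le m_1,\qquad
\alpha_j=0\quad\text{for }m_1<j\le m.
\end{equation}
Bartolucci-Jevnikar-Lee-Yang proved the non degeneracy of bubbling solutions for
regular blow-up points \cite{BJLY1} and for one positive source \cite{BJLY2}. The
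general case is due to Bartolucci-Yang-Zhang \cite{BYZ}, who applied it to the
entropy of the Onsager vortex model. Their proof rests on the higher order expansions
of \cite{BYZ1}, on matching expansions of the solutions of \eqref{lin}, and on a
bootstrap for their oscillation, which is most delicate when some $\alpha_j>1$. For
the companion uniqueness problem with all $\alpha_j\le0$, Wu-Zou \cite{WZ} recently
found a simpler argument, based on a refinement of the same expansions. Our purpose
is to prove non degeneracy without such expansions.

The statements require some notation. Near each $p_j$ fix an isothermal coordinate
$x\in\R^2=\mathbb C$ in which $p_j=0$ and $g=e^{\chi_j}|dx|^2$, with $\chi_j(0)=0$.
In this coordinate write
\[
G(x,z)=-\frac1{2\pi}\log|x-z|+R_j(x,z),\qquad He^{\chi_j}=|x|^{2\alpha_j}h_j(x).
\]
Set $\sigma_j=8\pi(1+\alpha_j)$ and
\[
G_j^*=\sigma_jR_j(\cdot,0)+\sum_{l\ne j}\sigma_lG(\cdot,p_l),\qquad
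\Psi_j=\log h_j+G_j^*,\qquad a_j=e^{\Psi_j(0)}.
\]
The function $V_*=H\exp\big(\sum_l\sigma_lG(\cdot,p_l)\big)$ then satisfies
\begin{equation}\label{Vstar}
V_*e^{\chi_j}=|x|^{-4-2\alpha_j}e^{\Psi_j}\quad\text{near }p_j .
\end{equation}
With $\alpha_M=\max_j\alpha_j$ and $I_1=\{j:\alpha_j=\alpha_M\}$, define
\[
L(\mathbf p)=\sum_{j\in I_1}\Delta\Psi_j(0)\,a_j^{\frac1{1+\alpha_M}}.
\]
Explicitly, $\Delta\Psi_j(0)=\Delta\log h(p_j)$ for \eqref{eq-D}, and
$\Delta\Psi_j(0)=\Delta_g\log h(p_j)+\rho_*-N^*-2K(p_j)$ for \eqref{eq-M}, where
$\rho_*=\sum_j\sigma_j$, $N^*=4\pi\sum_i\beta_i$ and $K$ is the Gaussian curvature.
The Hamiltonian of the regular points is
\begin{align*}
f^*(x_{m_1+1},\dots,x_m)={}&\sum_{j>m_1}\Big[\log h_j(x_j)+4\pi R_j(x_j,x_j)
+\sum_{l\le m_1}\sigma_lG(x_j,p_l)\Big]\\
&+4\pi\sum_{j,l>m_1,\ l\ne j}G(x_j,x_l),
\end{align*}
and the following condition is understood to be void when $m_1=m$:
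\begin{equation}\label{hess}
\det D^2f^*(p_{m_1+1},\dots,p_m)\ne0.
\end{equation}
As in \cite{BYZ}, we speak of \emph{Class One} if $\alpha_M>0$ and of
\emph{Class Two} if $\alpha_M\le0$. The main theorem concerns Class One.

\begin{thm}\label{main1}
Let $\nu_k$ be a bubbling sequence of \eqref{eq-M} or \eqref{eq-D} satisfying
\eqref{nonq} and \eqref{hess}. If $\alpha_M>0$ and $L(\mathbf p)\ne0$, then $\nu_k$
is non degenerate for all large $k$.
\end{thm}

For Class Two one more quantity is needed. Given a small $r>0$, let $r_j=r$ for
$j\le m_1$ and $r_j=r\sqrt{8a_j}$ for $j>m_1$. Let $M_r$ be $M$ with the $m$
coordinate disks $\{|x|<r_j\}$ removed, and set
\[
D(\mathbf p)=\lim_{r\to0}\Big(\int_{M_r}V_*
-\sum_{j=1}^m\frac{\pi a_j}{1+\alpha_j}\,r_j^{-2-2\alpha_j}\Big).
\]
Averaging the Taylor expansion of $e^{\Psi_j}$ over circles shows that this limit is
finite if $\alpha_M<0$, or if $\alpha_M=0$ and $L(\mathbf p)=0$.

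\begin{thm}\label{main2}
Let $\nu_k$ be a bubbling sequence of \eqref{eq-M} or \eqref{eq-D} satisfying
\eqref{nonq} and \eqref{hess}. Then $\nu_k$ is non degenerate for all large $k$ in
each of the following cases:
\begin{enumerate}
\item $\alpha_M=0$ and $L(\mathbf p)\ne0$;
\item $\alpha_M=0$, $L(\mathbf p)=0$ and $D(\mathbf p)\ne0$;
\item $\alpha_M<0$ and $D(\mathbf p)\ne0$.
\end{enumerate}
\end{thm}

\begin{rem}
These two statements contain Theorems 1.1--1.4 of \cite{BYZ}. They are slightly
stronger, since we allow $m_1=0$ and, in Class Two, do not assume
$\nabla\Psi_j(0)=0$ at negative sources. (The uniqueness theorem of \cite{WZ} is also
stated without that assumption.) The formulas for $L$ and $f^*$ in \cite{BYZ} are
printed with $h$ in place of $h_j$, and with $N^*$ summed over the blow-up points. We
read them as above, with all sources included, in agreement with the local weights
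used in the proofs in Sections 2 and 4 of that paper.
\end{rem}

Let us describe the proof. A solution of \eqref{lin} gives a function $\xi_k$ with
$\Delta_g\xi_k+V_k\xi_k=0$ and $\int_MV_k\xi_k=0$. Each vector field $X$ vanishing at
the sources yields an exact identity $\int_MV_k\xi_k\Gamma_k^X=0$. If $X$ is
holomorphic near the blow-up points, then $\Gamma^X_k$ stays bounded in $C^3$ there,
although $V_k$ concentrates. Under \eqref{hess}, its values and gradients at these
points can be prescribed at will. Hence the masses and first moments of $V_k\xi_k$
are controlled by its second moments, and this excludes the translation modes.
Prescribing the value $1$ and the gradient $0$ gives a test function $1-\Gamma_k^X$
that vanishes to second order. Only the limiting bubble is needed to integrate against
it. The result is a multiple of $L(\mathbf p)$ or $D(\mathbf p)$, and this excludes
the dilation mode.

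Several ingredients are borrowed. Arguing by contradiction and removing the kernel of
the limit operator by bilinear Pohozaev identities is the scheme of
\cite{GG,GOS,LY,BJLY1,BYZ}. The symmetrized Green kernel comes from the weak vorticity
formulation of the Euler equations \cite{De,Sc}, and was applied to Liouville-type
equations by Ohtsuka-Suzuki \cite{OS}. The steps that we have not seen elsewhere are
Proposition \ref{test} and the weighted normalization \eqref{normal}, which take the
place of the expansions and of the bootstrap.

Throughout, $C$ and $\kappa$ are positive constants, independent of $k$, which may
change from line to line; $\kappa$ is small. Integrals over subsets of $M$ are taken
with respect to the area of $g$. The operators $\nabla$, $\Delta$ and $\dv$ without the
subscript $g$ are the Euclidean ones in the chosen coordinates. Conditions
\eqref{nonq} and \eqref{hess} are in force from now on.

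The paper is organized as follows. Section \ref{s2} recalls the classical blow-up
analysis and draws some elementary consequences. Section \ref{s3} constructs the test
functions, and Section \ref{s4} proves both theorems.

\section{Preliminary Estimates}\label{s2}

Let $B_j=\{|x|<\tau\}$ be the coordinate disk at $p_j$, with $\tau$ so small that the
disks $4B_j$ are disjoint, lie in $M$, and contain no source except possibly their
centers. Let $E=M\setminus\bigcup_jB_j$. Define $\mu=\mu_k>0$ by
\begin{equation}\label{int-eq}
V_k=\mu He^{G[V_k]}.
\end{equation}
Let $p_{k,j}=p_j$ for $j\le m_1$, and let $p_{k,j}\to p_j$ be a maximum point of $u_k$
in $\overline{B_j}$ for $j>m_1$. Given a scale $\e_j=\e_{k,j}$, we use in $B_j$ the
variable $y$ defined by $x=p_{k,j}+\e_jy$, and write
\[
\e_j^2\,(V_ke^{\chi_j})(x)=U_j(y)\,\Theta_{k,j}(y),\qquad
U_j(y)=\frac{8(1+\alpha_j)^2|y|^{2\alpha_j}}{(1+|y|^{2+2\alpha_j})^2}.
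\]
The only result on bubbling solutions that we quote is the following.

\begin{thm}\label{known}
{\rm(i)} We have $\mu\to0$, $\sigma_{k,j}:=\int_{B_j}V_k\to\sigma_j$, and
$G[V_k]\to\sum_l\sigma_lG(\cdot,p_l)$ uniformly outside each neighborhood of the
blow-up set.

{\rm(ii)} If $\e_j$ is chosen so that $\Theta_{k,j}(0)=1$, then $\e_j\to0$ and
\begin{equation}\label{bubble}
C^{-1}\le\Theta_{k,j}\le C\ \text{ for }x\in B_j,\qquad
\Theta_{k,j}\to1\ \text{ locally uniformly in }y\in\R^2.
\end{equation}
\end{thm}

Part (i) is the concentration and quantization theorem \cite{BM,LS,Li,BT,BMo}. The two
sided bound in (ii) is proved in \cite{Li} for regular points and in \cite{BCLT,BT2}
for non-quantized sources. The convergence in (ii) expresses the classification of
entire solutions \cite{CL,PT}.

By (i), $V_k\le C\mu H$ in $E$. Since $H\in L^{1+\kappa}(M)$, it follows that
\begin{equation}\label{outside}
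\int_EV_k+\sup_{x\in M}\int_E|G(x,\cdot)|V_k\le C\mu .
\end{equation}
Comparing (i) and (ii) on $\partial B_j$ gives
$C^{-1}\mu\le\e_j^{2+2\alpha_j}\le C\mu$. Put $\gamma_j=\min\{1,1+\alpha_j\}$. Then
$(1+|y|)^{\gamma_j}U_j\in L^1(\R^2)$, so that
\begin{equation}\label{first}
\int_{B_j}V_k|x-p_{k,j}|\le C\int_{B_j}V_k|x-p_{k,j}|^{\gamma_j}
\le C\e_j^{\gamma_j}\le C\mu^\kappa .
\end{equation}

\begin{lem}\label{pot}
Let $|f|\le V_k$ in $B_j$, $f=0$ elsewhere, and $\ell=\int_Mf$. Then
\[
G[f](x)=
\begin{cases}
\ell\,G(x,p_{k,j})+O(\e_j^{\gamma_j}),&x\notin2B_j,\\[1mm]
\ell\big[R_j(x,p_{k,j})-\frac1{2\pi}\log(\e_j+\e_j|y|)\big]
+O\big((1+|y|)^{-\gamma_j}\big),&x\in2B_j.
\end{cases}
\]
\end{lem}

\begin{proof}
The functions $G(x,\cdot)$ for $x\notin2B_j$, and $R_j(x,\cdot)$ for $x\in2B_j$, are
uniformly Lipschitz in $B_j$. By \eqref{first} and \eqref{bubble}, it remains to show
that
\[
\int_{\R^2}\Big|\log\frac{|y-z|}{1+|y|}\Big|\,U_j(z)\,dz\le C(1+|y|)^{-\gamma_j}.
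\]
For $|y|\le2$ this holds because $U_j\in L^{1+\kappa}_{\rm loc}$ and
$U_j(z)\le C|z|^{-4-2\alpha_j}$. Let $|y|\ge2$. Where $|z|\le|y|/2$, the logarithm is
bounded in absolute value by $C\big((1+|z|)/(1+|y|)\big)^{\gamma_j}$. The rest of the
integral is $O(|y|^{-2-2\alpha_j})$, by the substitution $z=|y|z'$.
\end{proof}

\subsection{Two Pohozaev identities}
Fix cut-off functions $\vartheta_j\in C_c^\infty(3B_j)$ equal to $1$ in $2B_j$. We call
a vector field \emph{admissible} if it has the form $X=\sum_j\vartheta_jX_j$, where
$X_j$ is a complex polynomial in $x$ of degree at most two, regarded as a map into
$\R^2$, and $X_j(0)=0$ for $j\le m_1$. Such fields form a finite dimensional space, and
the estimates below are uniform on its bounded sets. Define
\begin{gather*}
A_X=\dv_gX+X\cdot\nabla\log H,\\
T_X(x,z)=X(x)\cdot\nabla_xG(x,z)+X(z)\cdot\nabla_zG(x,z).
\end{gather*}
For $x,z\in2B_j$ we have
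\begin{equation}\label{local}
\begin{aligned}
A_X&=\dv X_j+2\alpha_j\re\frac{X_j(x)}x+X_j\cdot\nabla\log h_j,\\
T_X&=-\frac1{2\pi}\re\frac{X_j(x)-X_j(z)}{x-z}
+X_j(x)\cdot\nabla_xR_j+X_j(z)\cdot\nabla_zR_j,
\end{aligned}
\end{equation}
and the two terms containing quotients are polynomials. Thus $A_X$ is bounded on $M$
and of class $C^4$ in $2B_j$. Each $x$-derivative of $T_X$ is bounded on $B_j\times M$
and Lipschitz on $B_j\times B_l$, for all $j,l$. Moreover $T_X$ is bounded on
$M\times M$, because $X$ is Lipschitz.

\begin{lem}\label{poho}
Let $X$ be admissible and set
\[
\Gamma_k^X=A_X+\int_MT_X(\cdot,z)V_k(z).
\]
If $\xi$ is bounded and $\xi-G[V_k\xi]$ is constant, then
\begin{equation}\label{P1}
\int_MV_k\,\xi\,\Gamma_k^X=0.
\end{equation}
In addition,
\begin{equation}\label{P0}
\int_MV_kA_X+\frac12\int_M\int_MT_X(x,z)V_k(x)V_k(z)=0.
\end{equation}
\end{lem}

\begin{proof}
Since $V_k\in L^{1+\kappa}$, the functions $G[V_k]$ and $\xi$ are continuous and belong
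to $H^1_{\rm loc}$. Since $X$ vanishes at the sources,
$HX\in W^{1,1}\cap L^{2+\kappa}$. Hence $V_k\xi X$ is a compactly supported $W^{1,1}$
field, and by \eqref{int-eq}
\[
0=\int_M\dv_g(V_k\xi X)
=\int_MV_k\xi\big(A_X+X\cdot\nabla G[V_k]\big)+\int_MV_k\,X\cdot\nabla G[V_k\xi].
\]
The double integrals converge absolutely, as $V_k|X|\in L^{2+\kappa}$. Exchanging the
variables in the last one gives \eqref{P1}. In the same way, $\int_M\dv_g(V_kX)=0$
gives \eqref{P0}.
\end{proof}

\subsection{The parameters of the bubbles}
Crude rates will be sufficient, and they follow from \eqref{P0}. Much sharper ones are
known \cite{ChL,BYZ1}.

\begin{lem}\label{rates}
We have $\nabla\Psi_j(0)=0$ for $j>m_1$ and, for all $j$,
\begin{equation}\label{rate}
|\sigma_{k,j}-\sigma_j|+|p_{k,j}-p_j|\le C\mu^\kappa .
\end{equation}
Furthermore, \eqref{bubble} remains true if the scales are redefined by
\begin{equation}\label{scale}
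8(1+\alpha_j)^2\e_j^{2+2\alpha_j}=a_j\mu,
\end{equation}
and then, for $x\in B_j$,
\begin{equation}\label{neck}
|\Theta_{k,j}(y)-1|\le C\big(\e_j|y|+(1+|y|)^{-\gamma_j}+\mu^\kappa\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{outside} and \eqref{first}, identity \eqref{P0} implies
\[
\sum_j\sigma_{k,j}A_X(p_{k,j})
+\frac12\sum_{j,l}\sigma_{k,j}\sigma_{k,l}T_X(p_{k,j},p_{k,l})=O(\mu^\kappa).
\]
For $X=\vartheta_j\,(x-p_{k,j})$ the left side equals
$\sigma_{k,j}(\sigma_j-\sigma_{k,j})/4\pi$, by \eqref{local}. This proves the estimate
of the masses. For $X=\vartheta_je$, with $j>m_1$ and $e\in\R^2$, we then obtain
\[
8\pi\,e\cdot\nabla_{x_j}f^*(p_{k,m_1+1},\dots,p_{k,m})=O(\mu^\kappa).
\]
So $(p_{m_1+1},\dots,p_m)$ is a critical point of $f^*$, which means that
$\nabla\Psi_j(0)=0$ for $j>m_1$, and \eqref{hess} gives the rest of \eqref{rate}.

Next, Lemma \ref{pot}, \eqref{outside} and \eqref{rate} show that in $B_j$
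\[
G[V_k]=G_j^*-4(1+\alpha_j)\log(\e_j+\e_j|y|)
+O\big((1+|y|)^{-\gamma_j}+\mu^\kappa\big).
\]
Inserting this in \eqref{int-eq}, we find
\[
\log\Theta_{k,j}(y)=\log\frac{a_j\mu}{8(1+\alpha_j)^2\e_j^{2+2\alpha_j}}
+O\big(\e_j|y|+(1+|y|)^{-\gamma_j}+\mu^\kappa\big).
\]
Let $k\to\infty$ and then $|y|\to\infty$. By \eqref{bubble}, the first term on the right
tends to zero. Thus \eqref{scale} changes $\e_j$ by a factor $1+o(1)$, which does not
affect \eqref{bubble}. With the new scales, the last formula yields \eqref{neck}.
\end{proof}

From now on $\e_j$ is given by \eqref{scale}.

\subsection{A uniqueness lemma}
The kernel of the limit operator is well known \cite{ChL,BYZ1}; we include the short
computation. Let
\[
Z_j(y)=\frac{|y|^{2+2\alpha_j}-1}{|y|^{2+2\alpha_j}+1}.
\]

\begin{lem}\label{kernel}
Every bounded solution of $\Delta\varphi+U_j\varphi=0$ in $\R^2$ has the form
\[
\varphi=bZ_j+\frac{b_1y_1+b_2y_2}{1+|y|^2},
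\]
where $b_1=b_2=0$ unless $\alpha_j=0$.
\end{lem}

\begin{proof}
In the variable $t=(1+\alpha_j)\log|y|$, the Fourier coefficients of $\varphi$ of order
$n\ge0$ are bounded solutions of
\[
\psi''+2(\sech t)^2\psi=\lambda^2\psi\quad\text{in }\R,\qquad
\lambda=\frac n{1+\alpha_j}.
\]
If $\lambda\ne0,1$, the solutions are spanned by $e^{\pm\lambda t}(\lambda\mp\tanh t)$,
and only the zero solution is bounded. For $\lambda=0$ a basis is $\tanh t=Z_j$,
$t\tanh t-1$, and for $\lambda=1$ it is $\sech t$, $\sinh t+t\sech t$. In both cases the
second function is unbounded. By \eqref{nonq}, $\lambda=1$ only for $\alpha_j=0$ and
$n=1$.
\end{proof}

\section{Test functions with prescribed values and gradients at the blow-up points}
\label{s3}

\begin{prop}\label{test}
{\rm(i)} For $k$ large and any data $(v_j,e_j)\in\R\times\R^2$ with $|v_j|,|e_j|\le1$,
$1\le j\le m$, there is an admissible field $X$ such that, for all $j$,
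\[
\Gamma_k^X(p_{k,j})=v_j,\qquad\nabla\Gamma_k^X(p_{k,j})=e_j,\qquad
\|\Gamma_k^X\|_{L^\infty(M)}+\|\Gamma_k^X\|_{C^3(B_j)}\le C.
\]

{\rm(ii)} For the data $v_j=1$, $e_j=0$, the fields can be chosen so that
$F_k:=1-\Gamma_k^X$ converges pointwise to a function $F$ with
\begin{equation}\label{F1}
\|F_k-F\|_{C^3(B_j)}\le C\mu^\kappa,\qquad
\Delta F(p_j)=\frac{\Delta\Psi_j(0)}{1+\alpha_j}.
\end{equation}
Moreover, away from the blow-up set,
\begin{equation}\label{F2}
V_*F=V_*-\dv_g(V_*Y),\qquad
Y=\sum_j\vartheta_j\Big(-\frac x{2(1+\alpha_j)}+t_jx^2\Big),
\end{equation}
for some $t_j\in\mathbb C$, with $t_j=0$ for $j>m_1$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the $3m$-dimensional space of admissible fields with
\[
X_j=s_jx+t_jx^2\quad(j\le m_1),\qquad X_j=s_jx+t_j\quad(j>m_1),
\]
where $s_j\in\R$ and $t_j\in\mathbb C$. Let $X$ range over a bounded subset of
$\mathcal X$. By the properties of $A_X$ and $T_X$ listed after \eqref{local}, the
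functions $\Gamma_k^X$ are uniformly bounded on $M$ and converge pointwise to
\begin{equation}\label{Gamma}
\Gamma^X=A_X+\sum_l\sigma_lT_X(\cdot,p_l)
=\frac{\dv_g(V_*X)}{V_*}+8\pi\sum_{l>m_1}t_l\cdot\nabla_zG(\cdot,p_l).
\end{equation}
Also $\|\Gamma^X_k-\Gamma^X\|_{C^3(B_j)}\le C\mu^\kappa$, by \eqref{outside},
\eqref{first} and \eqref{rate}. Therefore the linear maps from $\mathcal X$ to $\R^{3m}$
given by
\[
J_kX=\big(\Gamma_k^X(p_{k,j}),\nabla\Gamma_k^X(p_{k,j})\big)_j,\qquad
JX=\big(\Gamma^X(p_j),\nabla\Gamma^X(p_j)\big)_j
\]
satisfy $J_k=J+O(\mu^\kappa)$. To prove (i) it suffices to show that $J$ is injective.

By \eqref{local}, in $B_j$ we have, for $j\le m_1$,
\begin{equation}\label{G-sing}
\Gamma^X=-2(1+\alpha_j)s_j-2\alpha_j\re(t_jx)+X_j\cdot\nabla\Psi_j
+8\pi\sum_{l>m_1}t_l\cdot\nabla_zG(x,p_l),
\end{equation}
and, for $j>m_1$,
\begin{equation}\label{G-reg}
\Gamma^X=-2s_j+X_j\cdot\nabla\Psi_j+8\pi\,t_j\cdot\nabla_zR_j(x,0)
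+8\pi\sum_{l>m_1,\ l\ne j}t_l\cdot\nabla_zG(x,p_l).
\end{equation}
On the other hand,
\begin{align*}
\nabla_{x_j}f^*={}&\nabla\log h_j(x_j)+8\pi\nabla_xR_j(x_j,x_j)\\
&+\sum_{l\le m_1}\sigma_l\nabla_xG(x_j,p_l)
+8\pi\sum_{l>m_1,\ l\ne j}\nabla_xG(x_j,x_l).
\end{align*}
Differentiate this in the direction $\mathbf t=(t_{m_1+1},\dots,t_m)$ and compare with
the gradient of \eqref{G-reg} at $x=0$. Since $\nabla\Psi_j(0)=0$, the result is
\[
\big(\nabla\Gamma^X(p_j)\big)_{j>m_1}=D^2f^*(p_{m_1+1},\dots,p_m)\,\mathbf t .
\]
Suppose that $\Gamma^X(p_j)=v$ and $\nabla\Gamma^X(p_j)=0$ for all $j$. Then
$\mathbf t=0$ by \eqref{hess}, and the values of \eqref{G-sing} and \eqref{G-reg} at
$x=0$ give $s_j=-v/(2+2\alpha_j)$ for all $j$. If $v=0$, then for $j\le m_1$ we are
left with $\Gamma^X=-2\alpha_j\re(t_jx)+O(|x|^2)$, so $t_j=0$ because $\alpha_j\neq0$.
Hence $J$ is injective.

For (ii), let $Y\in\mathcal X$ be the field corresponding to $v=1$, take
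$X=J_k^{-1}JY=Y+O(\mu^\kappa)$, and put $F=1-\Gamma^Y$. The convergence of $F_k$
follows. We have just seen that $Y$ has the stated form, so \eqref{Gamma} gives
\eqref{F2}. Finally, $\Gamma^Y-Y_j\cdot\nabla\Psi_j$ is affine in $B_j$. Since $Y_j$ is
holomorphic, $Y_j(0)=0$ and $DY_j(0)=s_j\,{\rm Id}$, we get
$\Delta\Gamma^Y(p_j)=2s_j\Delta\Psi_j(0)$, which completes \eqref{F1}.
\end{proof}

\section{Proof of the non degeneracy result}\label{s4}

We prove Theorems \ref{main1} and \ref{main2} by contradiction. Suppose that, along a
subsequence, $\nu_k$ is degenerate, and let $\phi_k\ne0$ be a corresponding solution of
\eqref{lin}. Then $\xi_k=\phi_k-\rho_k^{-1}\int_MV_k\phi_k$ is not identically zero.
It is bounded and continuous by elliptic regularity, and for some constant $c_k$
\begin{equation}\label{xi}
\xi_k=c_k+G[V_k\xi_k],\qquad\int_MV_k\xi_k=0.
\end{equation}
Introduce the scale $\e$ and the weights $\omega_j$ by
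\[
\e^2=\mu^{\frac1{1+\max\{\alpha_M,0\}}},\qquad
\omega_j=1\quad(j\le m_1),\qquad\omega_j=\frac\e{\sqrt\mu}\quad(j>m_1).
\]
Thus $\omega_j\to\infty$ at the regular points in Class One, and $\omega_j=1$ in all
other cases. We normalize $\xi_k$ by
\begin{equation}\label{normal}
\max\Big\{\sup_E|\xi_k|,\ \max_j\,\omega_j^{-1}\sup_{B_j}|\xi_k|\Big\}=1,
\end{equation}
and put $\xi_{k,j}(y)=\omega_j^{-1}\xi_k(p_{k,j}+\e_jy)$. From \eqref{outside},
\eqref{bubble} and \eqref{scale} we obtain $\int_EV_k|\xi_k|\le C\mu$ and
\begin{equation}\label{second}
\int_{B_j}V_k|\xi_k|\,|x-p_{k,j}|^2\le
\begin{cases}
C\mu^{1/(1+\alpha_j)},&\alpha_j>0,\\
C\e\sqrt\mu\,|\log\mu|,&\alpha_j=0,\\
C\mu,&\alpha_j<0.
\end{cases}
\end{equation}
Each of these bounds is $O(\e^2|\log\mu|)$.

\subsection{Proof of $b_1=b_2=0$}\label{s41}
Consider the masses and first moments
\[
\ell_j=\int_{B_j}V_k\xi_k,\qquad d_j=\int_{B_j}V_k\xi_k\,(x-p_{k,j}).
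\]
Insert in \eqref{P1} the function provided by Proposition \ref{test}(i), and expand it
to first order at each $p_{k,j}$. By \eqref{second},
$\sum_j(v_j\ell_j+e_j\cdot d_j)=O(\e^2|\log\mu|)$. The data being arbitrary,
\begin{equation}\label{moments}
|\ell_j|+|d_j|\le C\e^2|\log\mu|,\qquad1\le j\le m.
\end{equation}

Now estimate $G[V_k\xi_k]$ in \eqref{xi}, using \eqref{outside} in $E$ and Lemma
\ref{pot} with $f=\omega_j^{-1}V_k\xi_k$ in $B_j$. The terms containing $\ell_j$ are
$O(\e^2|\log\mu|^2)=O(\mu^\kappa)$. We also have $\omega_j\e_j^{\gamma_j}=O(\mu^\kappa)$,
since $\omega_j\e_j\le C\e$ at a regular point. Therefore
\begin{equation}\label{decay}
|\xi_k-c_k|\le
\begin{cases}
C\mu^\kappa&\text{in }E,\\
C\mu^\kappa+C\omega_j(1+|y|)^{-\gamma_j}&\text{in }B_j.
\end{cases}
\end{equation}
In particular $c_k$ is bounded, and we may assume that $c_k\to b_0$.

We have $|\xi_{k,j}|\le1$ and $\Delta\xi_{k,j}+U_j\Theta_{k,j}\xi_{k,j}=0$, with
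$U_j\in L^{1+\kappa}_{\rm loc}$. Along a subsequence, $\xi_{k,j}$ thus converges locally
uniformly to one of the functions $\varphi$ of Lemma \ref{kernel}. Its coefficient $b$
is its limit at infinity, which equals $\lim_kc_k/\omega_j$ by \eqref{decay}. If $p_j$
is regular, then $|y|U_j$ is integrable, and dominated convergence gives
\[
\frac{d_j}{\omega_j\e_j}\longrightarrow\int_{\R^2}U_j\varphi\,y\,dy
=(b_1,b_2)\int_{\R^2}\frac{U_j\,y_1^2}{1+|y|^2}\,dy .
\]
But $\omega_j\e_j=\e\sqrt{a_j/8}$, so the left side is $O(\e|\log\mu|)=o(1)$ by
\eqref{moments}. Hence $b_1=b_2=0$, and for every $j$
\begin{equation}\label{inner}
\xi_{k,j}\to\Big(\lim_{k\to\infty}\frac{c_k}{\omega_j}\Big)Z_j
\quad\text{locally uniformly in }\R^2 .
\end{equation}

If $b_0=0$, then \eqref{inner} for bounded $y$ and \eqref{decay} elsewhere show that the
left side of \eqref{normal} tends to zero, which is absurd. So both theorems follow once
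we prove that $b_0=0$. For this we use a single identity, a consequence of \eqref{P1}
and \eqref{xi}:
\begin{equation}\label{key}
\int_MV_k\,\xi_k\,F_k=0.
\end{equation}
Here $F_k$ is the function of Proposition \ref{test}(ii). It is uniformly bounded,
$|F_k|\le C|x-p_{k,j}|^2$ in $B_j$, and by \eqref{F1} and \eqref{rate}
\begin{equation}\label{taylor}
\e_j^{-2}F_k(p_{k,j}+\e_jy)=P_j(y)+O\big((\e_j|y|+\mu^\kappa)|y|^2\big),
\end{equation}
where $P_j(y)=\frac12D^2F(p_j)(y,y)$. The mean of $P_j$ over the circle of radius $|y|$
centered at the origin is $\Delta\Psi_j(0)|y|^2/(4+4\alpha_j)$.

\subsection{Proof of $b_0=0$ in Class One}
By \eqref{second}, the set $E$ and the disks $B_j$ with $j\notin I_1$ contribute
$o(\e^2)$ to \eqref{key}. For $j\in I_1$ we have $\omega_j=1$ and $|y|^2U_j\in L^1(\R^2)$.
By \eqref{bubble}, \eqref{inner}, \eqref{taylor} and dominated convergence,
\[
\e_j^{-2}\int_{B_j}V_k\xi_kF_k\longrightarrow b_0\int_{\R^2}U_jZ_jP_j\,dy
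=\frac{b_0\,\Delta\Psi_j(0)}{4(1+\alpha_M)}\int_{\R^2}U_jZ_j|y|^2\,dy .
\]
The last integral depends only on $\alpha_M$. It is positive, since
$\int U_jZ_j=-\int\Delta Z_j=0$ and $Z_j$ has the sign of $|y|^2-1$. By \eqref{scale},
\[
\frac{\e_j^2}{\e^2}=\Big(\frac{a_j}{8(1+\alpha_M)^2}\Big)^{\frac1{1+\alpha_M}},
\qquad j\in I_1 .
\]
Dividing \eqref{key} by $\e^2$ and letting $k\to\infty$, we get $b_0L(\mathbf p)=0$.
Thus $b_0=0$, and Theorem \ref{main1} is proved. \qed

\subsection{Proof of $b_0=0$ in Class Two}
Now all the weights equal $1$. We divide \eqref{key} by $\mu$ and fix a small $r>0$.

Outside the disks $\{|x-p_{k,j}|<r_j\}$, $j>m_1$, we have
$\mu^{-1}V_k\xi_kF_k\to b_0V_*F$ almost everywhere, by Theorem \ref{known}(i) and
\eqref{decay}. Near a singular blow-up point these functions are dominated by
$C|x|^{-2-2\alpha_j}$, which is integrable since $\alpha_j<0$. Elsewhere they are
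dominated by a multiple of $H$. This part of the integral therefore converges to
\[
b_0\int_{M_r}V_*F+O(r^\kappa),
\]
where the error accounts for the disks around singular points removed in $M_r$.

Let $j>m_1$, and write $U,Z$ for $U_j,Z_j$. By \eqref{scale}, $\e_j^2=a_j\mu/8$. Thus
the disk $\{|x-p_{k,j}|<r_j\}$ becomes $\{|y|<\Lambda\}$, where $\Lambda=8r/\sqrt\mu$
\emph{does not depend on $j$}. Its contribution is
\[
\frac{a_j}8\int_{|y|<\Lambda}U\,(c_kZP_j+\eta_k)\,dy,\qquad
\eta_k:=\Theta_{k,j}\,\xi_{k,j}\,\e_j^{-2}F_k-c_kZP_j .
\]
By \eqref{bubble}, \eqref{inner} and \eqref{taylor}, $\eta_k\to0$ locally uniformly. By
\eqref{neck}, \eqref{decay} and \eqref{taylor},
\[
U|\eta_k|\le C|y|^{-2}\big(\e_j|y|+|y|^{-1}+\mu^\kappa\big)
\quad\text{for }1\le|y|<\Lambda .
\]
Splitting the integral at a large fixed radius, we conclude that
$\limsup_k\int_{|y|<\Lambda}U|\eta_k|\le Cr$. Adding all contributions, as $k\to\infty$
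we obtain
\begin{equation}\label{final}
0=\frac{c_k}{32}L(\mathbf p)\int_{|y|<\Lambda}UZ|y|^2\,dy
+b_0\int_{M_r}V_*F+O(r^\kappa)+o(1),
\end{equation}
where the first term is absent if $\alpha_M<0$.

The first integral in \eqref{final} tends to $+\infty$ with $k$. In case (1) this forces
$b_0=0$. In cases (2) and (3) the first term does not occur, so
$b_0\int_{M_r}V_*F=O(r^\kappa)$. By \eqref{F2}, \eqref{Vstar} and the divergence
theorem,
\[
\int_{M_r}V_*F=\int_{M_r}V_*+\sum_jr_j^{-2-2\alpha_j}\int_0^{2\pi}e^{\Psi_j(x)}
\Big(\re(t_jx)-\frac1{2(1+\alpha_j)}\Big)\Big|_{x=r_je^{i\theta}}\,d\theta .
\]
For $j\le m_1$, the $j$-th summand equals
\[
-\frac{\pi a_j}{1+\alpha_j}\,r_j^{-2-2\alpha_j}+O(r^{-2\alpha_j}),
\]
because linear terms have zero mean on circles. For $j>m_1$ we have $t_j=0$ and
$\nabla\Psi_j(0)=0$, and it equals
\[
-\pi a_jr_j^{-2}-\frac\pi4a_j\Delta\Psi_j(0)+O(r).
\]
In case (2) the middle terms add up to $-\frac\pi4L(\mathbf p)=0$, and in case (3) there
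are none. Hence $\int_{M_r}V_*F\to D(\mathbf p)$ as $r\to0$, and so
$b_0D(\mathbf p)=0$. Again $b_0=0$, and Theorem \ref{main2} is proved. \qed

\end{document}
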